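\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}

\title[Missing nodal classes for a fractional Schr\"odinger equation]{Missing nodal classes and nonuniqueness of radial bound states for a fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radial bound states of the classical nonlinear Schr\"odinger equation exist with any prescribed number of nodes, and for model nonlinearities they are known or expected to be determined by this number. We show that both properties fail for the fractional Laplacian, already for the cubic-quintic nonlinearity. More precisely, we consider $\Ds u+\omega u=|u|^{p-1}u-|u|^{q-1}u$ in $\R^N$ with $N\ge2$, $\frac12<s<1$, $1<p<q$, and $\omega$ near the upper end of the existence range. This equation has infinitely many radial bound states, and we prove that none of them has an odd number of nodes. We also prove that there are at least two radial bound states which are positive at the origin and have exactly two nodes, and that sign changing radial bound states of least energy change sign exactly twice.
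\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$, $1<p<q<\infty$ and $\omega>0$. We study the oscillation of radial solutions of the double power equation
\begin{equation}\label{eq}
\Ds u=f(u):=-\omega u+|u|^{p-1}u-|u|^{q-1}u\qquad\text{in }\R^N.
\end{equation}
For $p=3$ and $q=5$, it describes the standing waves of the fractional cubic-quintic Schr\"odinger equation. On bounded $C^2$ functions the fractional Laplacian acts by
$$
\Ds v(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,dy,
$$
and the constant is chosen so that the associated quadratic form is
$$
[v]^2=\frac{c_{N,s}}2\int_{\R^N\times\R^N}\frac{(v(x)-v(y))^2}{|x-y|^{N+2s}}\,dxdy=\int_{\R^N}|\xi|^{2s}|\widehat v(\xi)|^2\,d\xi .
$$
A \emph{bound state} is a nontrivial weak solution $u\in H^s(\R^N)\cap L^{q+1}(\R^N)$ of \eqref{eq}. Its energy is $\frac12[u]^2-\int F(u)\,dx$, where $F(t)=\int_0^tf$. A radial bound state $u=u(r)$ \emph{has $k$ nodes} if $k$ is the largest integer for which there are radii $r_0<\dots<r_k$ with $u(r_{i-1})u(r_i)<0$ for $1\le i\le k$. By the Pohozaev identity, bound states can only exist if $F$ takes positive values, that is, if
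$$
\omega<\omega_*:=\max_{t>0}\Bigl(\frac2{p+1}t^{p-1}-\frac2{q+1}t^{q-1}\Bigr).
$$
In the cubic-quintic case, $\omega_*=\frac3{16}$.

In the local case $s=1$, radial bound states are organized by their number of nodes. Berestycki and Lions \cite{BL} constructed infinitely many of them for general odd nonlinearities. They conjectured that, at least for some classes of nonlinearities, there is exactly one, up to sign, with each number of nodes. Existence in every nodal class is classical, see \cite{JK,MTW,BW}, and \cite{CGY} for nonlinearities with a second positive zero such as ours. Uniqueness was proved by Tang \cite{Ta} for pure powers and $N\ge3$, see also \cite{Gen} for more general nonlinearities.

For $s<1$ there are still infinitely many radial bound states, see \cite{Am} and Lemma~\ref{minimax} below. Our first main result shows that half of the nodal classes can nevertheless be empty.

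\begin{theorem}\label{thm1}
Let $N\ge2$, $s\in(\frac12,1)$ and $1<p<q$. There exists $\omega_0=\omega_0(N,s,p,q)\in(0,\omega_*)$ such that the following holds for $\omega\in(\omega_0,\omega_*)$. Every radial bound state $u$ of \eqref{eq} satisfies $u(0)u(x)>0$ for all large $|x|$ and has a finite, even number of nodes. In particular, if $k$ is odd, then \eqref{eq} has no radial bound state with $k$ nodes.
\end{theorem}

We stress that $\omega_0$ does not depend on $k$, and that no bound on the energy or the Morse index is assumed. The order $s$ may be arbitrarily close to $1$.

Theorem~\ref{thm1} contrasts with the oscillation theory available so far, which reproduces the local picture. Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS} proved that second radial eigenfunctions of $\Ds+V$ in $\R^N$ have exactly one node if $V$ is radially nondecreasing. Fall and Weth obtained this result in the ball \cite{FW} and, for $V=0$, in annuli \cite{FW2}. Zhang \cite{Zh} proved the full Sturm count on an interval for $V=0$. In \cite{FLS,FW}, a topological argument first shows that there are at most two nodes, and a separate argument rules out the second one. For least energy radial nodal solutions of the fractional Brezis--Nirenberg problem, Cora and Iacopetti \cite{CI} likewise proved that there are at most two nodes, and exactly one for $s$ close to $1$.

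Our second main result shows that a second node does occur for least energy nodal solutions of \eqref{eq}. It also shows that uniqueness within a nodal class fails.

\begin{theorem}\label{thm2}
Let $N\ge2$, $s\in(\frac12,1)$ and $1<p<q$. There exists $\omega_1\in(0,\omega_*)$ such that, for $\omega\in(\omega_1,\omega_*)$, equation \eqref{eq} has at least two different radial bound states which are positive at the origin and have exactly two nodes. Moreover, every bound state which minimizes the energy among all sign changing radial bound states has exactly two nodes.
\end{theorem}

Thus, for the double power nonlinearity, the fractional analogue of the Berestycki--Lions conjecture is false with regard to both existence and uniqueness. For positive solutions the known results point the other way, see the uniqueness theorems in \cite{FL,FLS,FW,JZZ}. Our method does not decide what happens for $s\le\frac12$ or for the pure power nonlinearity.

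Let us explain the mechanism. Bound states of \eqref{eq} have algebraic tails, and the sign of the tail is governed by the total mass $\int u$ and not by the outermost bump. The link between the sign of $u(0)\int u$ and the presence of a second node is central to the linear results in \cite{FLS,FW}. As $\omega\nearrow\omega_*$, the positive solution of the local equation becomes a large flat-top droplet \cite{KOPV,LR}. We show that \emph{every} radial bound state of \eqref{eq} is such a droplet: all of its large oscillations, however many, take place in a wall which is thin compared with the radius. The core then carries nearly all of the mass and dictates the sign of the tail. To prove this, we use the monotone Hamiltonian of Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CS1} as a coordinate across the wall.

For Theorem~\ref{thm2} we need the fine structure of the wall of minimax solutions. It consists of transition layers which interact with a force $\pm|x|^{-2s}$, a law known from dislocation dynamics \cite{DPV,PV}. We derive the equilibrium equations for the layers from the Hamiltonian and read off the number of nodes from them.

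The plan is as follows. Section~\ref{sec2} contains estimates for the extension, the Hamiltonian identity and a lemma on nodal domains. Theorem~\ref{thm1} is proved in Section~\ref{sec3} and Theorem~\ref{thm2} in Section~\ref{sec4}. In Section~\ref{app1} we classify the one-dimensional profiles, and in Section~\ref{app2} we analyze the equilibrium equations.

\section{Preliminaries}\label{sec2}

From now on $s\in(\frac12,1)$, and $\omega<\omega_*$ is close to $\omega_*$. The letters $c,C$ denote positive constants which do not depend on $\omega$ or on the solution. We write
$$
F(t)=-W(t)+\frac{\omega_*-\omega}2t^2,\qquad W(t):=\frac{\omega_*}2t^2-\frac{|t|^{p+1}}{p+1}+\frac{|t|^{q+1}}{q+1}.
$$
Then $W\ge0$ has exactly three zeros $0,\pm M_*$, and $W''>0$ at each of them. Let $M$ be the largest zero of $f$, so that $f<0$ on $(M,\infty)$. As $\omega\nearrow\omega_*$ we have $M\searrow M_*$ and
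$$
\eps:=F(M)=\max_\R F=(1+o(1))\frac{\omega_*-\omega}2M_*^2 .
$$
We fix $\delta\in(0,M_*/4)$ and $c_0>0$ such that, for all $\omega\le\omega_*$ close to $\omega_*$,
\begin{equation}\label{delta}
f'\le-c_0\ \text{ on }[0,2\delta]\cup[M-2\delta,M],\qquad F\le-c_0\ \text{ on }[\tfrac\delta2,M-\tfrac\delta2].
\end{equation}
In particular, $tf(t)<0$ for $0<|t|\le\delta$, and $F(t)\le0$ for $|t|\le M-\frac\delta2$.

\begin{lemma}\label{reg}
There is $\beta>0$ such that every bound state satisfies $|u|\le M$, $\|u\|_{C^{2,\beta}(\R^N)}\le C$, and $u(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Testing \eqref{eq} with $(\pm u-M)^+$ gives $|u|\le M$. Since $f'$ is H\"older continuous on $[-M,M]$, the $C^{2,\beta}$ bound follows from \cite[Propositions 2.8 and 2.9]{Si}, see also \cite[Lemma 4.4]{CS1}. A Lipschitz function in $L^2(\R^N)$ tends to zero at infinity.
\end{proof}

The $s$-harmonic extension \cite{CaSi} of a bounded function $v$ is denoted by the corresponding capital letter:
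$$
V(x,t)=\int_{\R^N}P(z,t)\,v(x+z)\,dz,\qquad P(z,t)=\frac{p_{N,s}\,t^{2s}}{(|z|^2+t^2)^{\frac{N+2s}2}},
$$
where $\int P(z,t)\,dz=1$. It solves $\operatorname{div}(t^{1-2s}\nabla V)=0$ for $t>0$. If $v$ is of class $C^2$, then $-t^{1-2s}V_t\to a_s\Ds v$ as $t\to0$, with a constant $a_s>0$. We put $d\mu=a_s^{-1}t^{1-2s}dt$ on $(0,\infty)$.

If $|v|\le K$ in $\R^N$ and $|\nabla v|\le K$ in $B_1(x)$, then
\begin{equation}\label{ext}
|\nabla V(x,t)|\le CK\min\{1,t^{-1}\}\qquad\text{for all }t>0.
\end{equation}
Indeed, $|\nabla P|\le CP/t$, $\int\nabla P\,dz=0$ and $|v(x+z)-v(x)|\le2K\min\{1,|z|\}$, while $\int|z|P\,dz=Ct$ because $2s>1$. The right hand side of \eqref{ext} belongs to $L^2(d\mu)$.

For $v\in H^s(\R^N)$ we also have
\begin{equation}\label{split}
\iint|\nabla_xV|^2\,d\mu\,dx=s[v]^2,\qquad\iint V_t^2\,d\mu\,dx=(1-s)[v]^2 .
\end{equation}
To see this, recall that the two integrals add up to $[v]^2$, and that $\widehat V=\widehat v(\xi)k(|\xi|t)$ with $k''+\frac{1-2s}tk'=k$. Multiplying this equation by $t^{2-2s}k'$ and integrating gives $(1-s)\int k^2d\mu=s\int(k')^2d\mu$.

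\begin{lemma}\label{phase}
Let $u$ be a bound state, $\sigma\in\{0,\pm1\}$ and $d>0$. If $|u-\sigma M|\le\delta$ in $B_d(x_0)$, then
$$
|u-\sigma M|+|\nabla u|\le Cd^{-2s}\ \text{ in }B_{d/2}(x_0),\qquad\int|\nabla U(x_0,t)|^2d\mu\le C(1+d)^{-2s}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{reg} and \eqref{ext} we may assume $d\ge1$. Let $v$ be one of the functions $\pm(u-\sigma M)$, or a difference quotient $\pm(u(\cdot+h)-u)/|h|$ with $|h|$ small. Then $|v|\le C$, and by \eqref{delta} we have $\Ds v+b(x)v=0$ in $B_d(x_0)$ with $b\ge c_0$. Fix a smooth $\eta\ge0$ with $\eta(0)=0$ which equals a constant larger than $\sup|v|$ outside $B_{1/2}$. Let $x_1\in B_{d/2}(x_0)$ with $v(x_1)>0$. Then $v-\eta((\cdot-x_1)/d)$ attains its maximum at some $\bar x\in B_d(x_0)$, and its fractional Laplacian is nonnegative there. Hence $c_0v(x_1)\le b(\bar x)v(\bar x)\le Cd^{-2s}$, which proves the first estimate. Since $d^{1-2s}\le1$, the second one follows from \eqref{ext} applied to $u(x_0+\frac d2\,\cdot)$.
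\end{proof}

For a radial bound state $u$ we regard $U$ as a function of $(r,t)$ and define
$$
D(r):=\int U_r^2\,d\mu,\qquad H(r):=F(u(r))+\frac12\int\bigl(U_r^2-U_t^2\bigr)\,d\mu .
$$
The monotonicity of $H$ is due to \cite{CSM,CS1} and is also a key tool in \cite{FLS}. We include the short proof. As usual, $2^*=\frac{2N}{N-2s}$.

\begin{lemma}\label{ham}
Let $u$ be a radial bound state. Then
\begin{equation}\label{H}
H(r)=(N-1)\int_r^\infty\frac{D(\varrho)}\varrho\,d\varrho\qquad\text{and}\qquad0\le H(r)\le\eps\qquad\text{for }r\ge0 .
\end{equation}
Moreover, $|u(0)|>M-\frac\delta2$ and
\begin{equation}\label{poh}
[u]^2=2^*\int_{\R^N}F(u)\,dx .
\end{equation}
In particular, the energy of $u$ equals $\frac sN[u]^2$.
\end{lemma}

\begin{proof}
By \eqref{ext}, applied to $u$ and $\nabla u$, we may differentiate under the integral. Using $t^{1-2s}(U_{rr}+\frac{N-1}rU_r)=-(t^{1-2s}U_t)_t$, we get
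$$
H'=f(u)u'-\frac{N-1}rD-\frac1{a_s}\Bigl[t^{1-2s}U_tU_r\Bigr]_{t=0}^{t=\infty}=-\frac{N-1}rD .
$$
Lemma~\ref{phase} gives $H(\infty)=0$. Since $U_r(0,t)=0$, we have $0<H(0)\le F(u(0))\le\eps$. This proves \eqref{H} and the bound for $|u(0)|$. Finally, \eqref{H} implies $\int Hr^{N-1}dr=\frac{N-1}N\int Dr^{N-1}dr$, which by \eqref{split} is \eqref{poh}.
\end{proof}

The next lemma follows the topological argument of \cite{FL,FLS,FW}. A \emph{nodal domain} is a connected component of $\{(r,t)\in[0,\infty)^2:U(r,t)\ne0\}$, and we identify $r$ with $(r,0)$.

\begin{lemma}\label{nodal}
Let $u$ be a radial bound state.
\begin{enumerate}
\item[(i)] Every nodal domain contains a radius $r$ with $|u(r)|>\delta$.
\item[(ii)] There are no radii $r_1<r_2<r_3<r_4$ such that $r_1,r_3$ lie in one nodal domain and $r_2,r_4$ in another.
\item[(iii)] The number of nodes of $u$ is finite.
\end{enumerate}
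\end{lemma}

\begin{proof}
(i) Say that $U>0$ in the nodal domain. As $U$ vanishes on its relative boundary and at infinity, it attains a maximum there. This cannot happen at a point with $t>0$, by the strong maximum principle and analyticity. At a maximum point $(r,0)$ we have $a_sf(u(r))=-\lim_{t\to0}t^{1-2s}U_t\ge0$. Hence $u(r)>\delta$.

(ii) Nodal domains are path connected, and two paths in a closed half plane whose endpoints interlace on the boundary line intersect, see e.g.\ \cite[Lemma 6.1]{FW}.

(iii) The compact set $\{r:|u(r)|\ge\delta\}$ meets only finitely many nodal domains, so by (i) there are only finitely many. Suppose that $r_1<r_1'<\dots<r_n<r_n'$ with $u(r_i)>0>u(r_i')$. If $n$ were too large, two of the pairs $(r_i,r_i')$ would lie in the same pair of nodal domains, contrary to (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Let $u$ be a radial bound state. Replacing $u$ by $-u$ if necessary, we have $u(0)>M-\frac\delta2$. Consider the nonempty compact set
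$$
\Gamma:=\{r\ge0:\ \delta\le|u(r)|\le M-\delta\},\qquad R_-:=\min\Gamma,\quad R_+:=\max\Gamma .
$$
On each component of $[0,\infty)\setminus\Gamma$ we have $|u-\sigma M|<\delta$ for some $\sigma\in\{0,\pm1\}$, which we call the \emph{phase} of the component. The phase of $[0,R_-)$ is $1$, and the phase of $(R_+,\infty)$ is $0$.

By Lemma~\ref{reg} there is $\rho>0$, independent of $u$ and $\omega$, such that $\frac\delta2\le|u|\le M-\frac\delta2$ on $\Gamma':=\{r\ge0:\dist(r,\Gamma)\le\rho\}$. In particular $R_->\rho$. Since $H\ge0$ implies $D\ge-2F(u)$, we obtain from \eqref{delta} and \eqref{H} that
\begin{equation}\label{diss}
D(r)\ge2c_0\quad\text{and}\quad-H'(r)\ge\frac{2c_0}r\qquad\text{for }r\in\Gamma'.
\end{equation}
The following thin wall estimate is the main step. Its constants do not depend on how often $u$ oscillates.

\begin{proposition}\label{wall}
We have $R_-\ge c/\eps$ and $\log(R_+/R_-)\le C\eps^{1-\frac1{2s}}$.
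\end{proposition}

\begin{proof}
By \eqref{H} and \eqref{diss}, $\int_{\Gamma'}\frac{dr}r\le C\eps$. In particular $\log(1+\rho/R_-)\le C\eps$, which gives the first claim. Next we put
$$
\theta(h):=h^{-\frac1{2s}}+(\eps-h)^{-\frac1{2s}},\qquad\text{so that}\qquad\int_0^\eps\theta(h)\,dh=C\eps^{1-\frac1{2s}} .
$$
Here we used that $2s>1$. Let $(a,b)$ be a component of $[R_-,R_+]\setminus\Gamma$, with length $d$, midpoint $z$ and phase $\sigma$. If $d\le2\rho$, it is contained in $\Gamma'$. If $d>2\rho$, we claim that
\begin{equation}\label{gap}
\log\frac ba\le C\int_a^b\theta(H)\,|H'|\,dr .
\end{equation}
Lemma~\ref{phase} gives $|H(z)-F(\sigma M)|\le Cd^{-2s}$.

Suppose that $\sigma=\pm1$. As $H$ is decreasing, we have $0\le\eps-H\le Cd^{-2s}$ on $(a,a+\rho)$. On this interval, therefore, $\theta(H)\ge cd$ and $|H'|\ge c/a$. So the integral in \eqref{gap} is at least $cd/a\ge c\log\frac ba$.

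Suppose that $\sigma=0$. Then $0\le H\le Cd^{-2s}$ on $(b-\rho,b)$, and in the same way the integral is at least $cd/b$. It is also at most $\int_0^\eps\theta$, so $d/b\le\frac12$ for small $\eps$. Hence $\log\frac ba\le2d/b$, and \eqref{gap} follows again.

Summing over the components, we conclude that
$$
\log\frac{R_+}{R_-}\le\int_{\Gamma'}\frac{dr}r+C\int_0^\eps\theta(h)\,dh\le C\eps^{1-\frac1{2s}}.
$$
\end{proof}

\begin{proposition}\label{tail}
If $\omega$ is sufficiently close to $\omega_*$, independently of $u$, then $u(x)>0$ for $|x|\ge3R_+$.
\end{proposition}

\begin{proof}
Write $R=R_+$ and $B=B_{3R/2}$. By Lemma~\ref{phase}, $|u(r)|\le C(1+r-R)^{-2s}$ for $r>R$. Together with Proposition~\ref{wall}, this gives
$$
\int_Bu^+dx\ge cR^N,\qquad\int_Bu^-dx\le M\,|B_{R_+}\setminus B_{R_-}|+CR^{N-1}\le C\eps^{1-\frac1{2s}}R^N .
$$
For $|x|\ge2R$ and $y\in B$ we have $\frac14|x|\le|x-y|\le2|x|$. Hence, for small $\eps$,
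\begin{equation}\label{source}
\int_B\frac{u(y)}{|x-y|^{N+2s}}\,dy\ge cR^N|x|^{-N-2s}\qquad\text{for }|x|\ge2R .
\end{equation}
Fix a nonnegative $\zeta\in C_c^\infty(B_3)$ with $\zeta=1$ on $B_2$, and let $v:=u+KR^{-2s}\zeta(\cdot/R)$. We can choose $K$, independently of $u$ and $\omega$, so that $v>0$ for $\frac32R\le|x|\le2R$.

Suppose that $v\le0$ somewhere in $\R^N\setminus B$. Since $v$ vanishes at infinity, its minimum over $\R^N\setminus B$ is attained at some $x$ with $|x|>2R$. There $-\delta<u(x)\le0$, so $f(u(x))\ge0$. As $|\Ds\zeta(y)|\le C|y|^{-N-2s}$, it follows that
$$
\Ds v(x)\ge-CR^{N-2s}|x|^{-N-2s}.
$$
On the other hand, $v(x)-v(y)\le0$ for $y\notin B$, and $v(x)-v(y)\le-u(y)$ for $y\in B$. So \eqref{source} gives $\Ds v(x)\le-cR^N|x|^{-N-2s}$. Since $R\ge c/\eps$, this is a contradiction for small $\eps$. Thus $v>0$ outside $B$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} (completed)]
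The function $u$ is positive near the origin and, by Proposition~\ref{tail}, near infinity. Its number of nodes is finite by Lemma~\ref{nodal}(iii), and is therefore even.
\end{proof}

\section{Nonuniqueness of bound states with two nodes}\label{sec4}

Since $W(0)=W(M_*)=0$ and $W>0$ in between, \cite[Theorem 2.4]{CS2} provides a solution $\phi$ of
\begin{equation}\label{1d}
\Ds\phi+W'(\phi)=0\qquad\text{in }\R
\end{equation}
with $\phi'>0$, $\phi(-\infty)=0$ and $\phi(\infty)=M_*$. Its extension satisfies $W(\phi)=\frac12\int(\Phi_x^2-\Phi_t^2)\,d\mu$ on $\R$, see \cite[Theorem 2.3]{CS1}. As $\phi'\in L^1\cap L^2$ and $2s>1$, the quantity $[\phi]^2=\int|\xi|^{2s-2}|\widehat{\phi'}|^2d\xi$ is finite, and \eqref{split} holds for $\phi$. Therefore
\begin{equation}\label{tau}
\tau:=\iint\Phi_x^2\,d\mu\,dx=s[\phi]^2,\qquad\int_\R W(\phi)\,dx=\Bigl(1-\frac1{2s}\Bigr)\tau .
\end{equation}
For $m\ge1$ we set
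$$
\varrho_m:=\frac{(N-1)m\tau}\eps,\qquad A_m:=m\tau\,|S^{N-1}|\,\varrho_m^{N-1}=m^NA_1 .
$$
We shall see that $\varrho_m$ is asymptotically the radius of a droplet with $m$ layers. Note that
\begin{equation}\label{balance}
\eps\,|B_{\varrho_m}|-\Bigl(1-\frac1{2s}\Bigr)A_m=\frac{A_m}{2^*s}.
\end{equation}

\begin{lemma}\label{minimax}
Equation \eqref{eq} has radial bound states $u_1,u_2,\dots$ with $u_i\ne\pm u_j$ for $i\ne j$, such that, as $\omega\nearrow\omega_*$,
$$
2[u_1]^2\le[u_2]^2\le[u_3]^2\le(1+o(1))\frac{A_5}s .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: The functional.} In this proof we redefine $f(t)$ as $-\omega(t-M\sgn t)$ for $|t|>M$, and $F$ accordingly. Solutions in $H^s$ of the modified equation still satisfy $|u|\le M$, so they solve \eqref{eq}. On the space $X$ of radial functions in $H^s(\R^N)$ consider the even $C^1$ functional
$$
J(v):=\frac12\bigl([v]^{2^*}\bigr)^2-\int F(v)\,dx .
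$$
Since $F(t)\le-\frac\omega4t^2+C|t|^{2^*}$, it is coercive and bounded below.

It satisfies the Palais--Smale condition at negative levels. Indeed, a Palais--Smale sequence at such a level is bounded, and along a subsequence $v_n\rightharpoonup v$ and $[v_n]$ has a positive limit. We have $|f(t)+\omega t|\le C|t|^{\alpha-1}$ for some $\alpha\in(2,2^*)$, and $X$ embeds compactly in $L^\alpha$ \cite{Li}. So $J'(v_n)(v_n-v)\to0$ implies $v_n\to v$ in $X$.

Let $c_j$ be the infimum of $\max_AJ$ over compact symmetric sets $A\subset X\setminus\{0\}$ of genus at least $j$. By Clark's theorem \cite{Cl}, each negative $c_j$ is a critical value, and it carries infinitely many critical points if $c_j=c_{j+1}$.

If $\int F(v)>0$, let $Q(v):=[v]^{2^*}/\int F(v)$. This quotient is invariant under dilations. The minimum of $J$ over the dilates of $v$ is $-\frac12Q(v)^{-2}$, and it is attained at a unique dilate, which depends continuously on $v$. If $v\ne0$ is a critical point of $J$, then some dilate $u$ of $v$ is a bound state. By \eqref{poh}, $v$ is the minimizing dilate of $u$. Hence $u$ determines $v$, and
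\begin{equation}\label{JQ}
J(v)=-\tfrac12Q(u)^{-2},\qquad Q(u)=2^*[u]^{2^*-2}.
\end{equation}

\emph{Step 2: Test functions.} We adapt a construction of Gaspar and Guaraco \cite{GG}. Let $\eta>0$, and choose $L>0$ with $L^{1-2s}\le\eta$. By truncating and translating $\phi$, we find a nondecreasing Lipschitz function $\psi$ with $\psi=0$ on $(-\infty,L]$, $\psi=M_*$ on some $[L',\infty)$, and
$$
[\psi]^2\le[\phi]^2+\eta,\qquad\int_\R W(\psi)\le\int_\R W(\phi)+\eta .
$$
For $R>0$ and a real polynomial $\pi\neq0$ of degree less than $j$, define
\begin{align*}
d_\pi(r)&:=\min\Bigl(\{R-r\}\cup\bigl\{|r-\operatorname{Re}z|+|\operatorname{Im}z|:\ z\in\mathbb C,\ \pi(z)=0\bigr\}\Bigr),\\
v_\pi(x)&:=\sgn\pi(|x|)\;\psi\bigl(d_\pi(|x|)\bigr).
\end{align*}
These functions are supported in $B_R$ and uniformly Lipschitz, and $v_\pi(x)$ is continuous in $\pi$ for each $x$. So $\pi\mapsto v_\pi$ defines an odd continuous map $S^{j-1}\to X$. We have $|v_\pi|=M_*$ on $B_R$, except on a set of measure $O(R^{N-1})$. Since $F(M_*)>0$, it follows that $\int F(v_\pi)>0$ for all $\pi$ if $R$ is large. Passing to the minimizing dilates, we deduce from the Borsuk--Ulam theorem that
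\begin{equation}\label{cj}
c_j\le-\tfrac12\bigl(\max_\pi Q(v_\pi)\bigr)^{-2}<0 .
\end{equation}
Thus we obtain bound states $u_j$ at the levels $c_j$, no two of which agree up to sign. By \eqref{JQ}, $[u_j]$ is nondecreasing in $j$.

\emph{Step 3: The upper bound.} Let $j=3$ and $R=\varrho_5$, so that $R\to\infty$ as $\omega\nearrow\omega_*$. If $w(x)=\psi(\pm(|x|-a))$ with $a\le R+L'$, then, uniformly in $a$,
\begin{equation}\label{onelayer}
\frac{[w]^2}{|S^{N-1}|R^{N-1}}\le[\psi]^2+o(1),\qquad\frac{\int W(w)\,dx}{|S^{N-1}|R^{N-1}}\le\int_\R W(\psi)+o(1).
\end{equation}
The second bound is clear. For the first, note that $R^{1-N}\|w(\cdot+h)-w\|_{L^2}^2$ is at most $C\min\{|h|^2,|h|\}$. For fixed $h$, polar coordinates show that its upper limit is at most $\int_{S^{N-1}}\|\psi(\cdot+h\cdot\vartheta)-\psi\|^2_{L^2(\R)}d\vartheta$. It remains to integrate against $\frac12c_{N,s}|h|^{-N-2s}dh$, using $2s>1$ for domination.

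A root with $\operatorname{Re}z+|\operatorname{Im}z|>R+L'$ does not affect $|v_\pi|$. Hence $|v_\pi|$ is obtained by taking maxima and minima of at most five such functions $w$. Both $[\,\cdot\,]^2$ and $\int W(\cdot)$ are subadditive under these operations. Moreover, the supports of $v_\pi^+$ and $v_\pi^-$ have distance at least $2L$, and $\|\nabla v_\pi\|_{L^1}\le5M_*|S^{N-1}|R^{N-1}$. Therefore
$$
[v_\pi]^2-[\,|v_\pi|\,]^2=4c_{N,s}\int_{|h|\ge2L}\int\frac{v_\pi^+(x)\,v_\pi^-(x+h)}{|h|^{N+2s}}\,dx\,dh\le C\eta R^{N-1},
$$
with $C$ independent of $\eta$. Combining this with \eqref{tau}, \eqref{balance} and \eqref{onelayer}, we find for $\omega$ close to $\omega_*$ that
$$
[v_\pi]^2\le(1+C\eta)\frac{A_5}s,\qquad\int F(v_\pi)\,dx\ge(1-C\eta)\frac{A_5}{2^*s}.
$$
So \eqref{cj} holds for this $R$. Since $\eta$ is arbitrary, \eqref{JQ} gives the bound for $[u_3]^2$.

\emph{Step 4: The lower bound.} As $c_1=\inf J$, we have $\int F(v)\le[v]^{2^*}/Q(u_1)$ for all $v\in X$. Every set of genus at least two contains a function with $\int F(v^+)=\int F(v^-)$. Since $[v]^2\ge[v^+]^2+[v^-]^2$, this function satisfies $\int F(v)\le2^{1-2^*/2}[v]^{2^*}/Q(u_1)$. Hence $Q(u_2)\ge2^{2^*/2-1}Q(u_1)$, which means that $[u_2]^2\ge2[u_1]^2$.
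\end{proof}

In the next three propositions we consider a sequence of frequencies $\omega\nearrow\omega_*$ and radial bound states $u$ with
\begin{equation}\label{seq}
u(0)>0,\qquad s[u]^2\le(1+o(1))A_5 .
\end{equation}
We suppress the index and pass to subsequences freely. We keep the notation of Section~\ref{sec3}, write $R=R_-$, and let $\ev$ be the first coordinate vector. Recall that $R\ge c/\eps$ and $R_+/R\to1$.

By \eqref{split} and \eqref{diss}, $s[u]^2\ge cR^{N-1}|\Gamma'|$. Since $A_5=C\eps^{1-N}$, the measure of $\Gamma'$ stays bounded. Hence there are a fixed integer $m\ge1$, a fixed $L>0$ and radii $r_1<\dots<r_m$ in $\Gamma$ with
$$
\Gamma\subset\bigcup_{j=1}^m(r_j-L,r_j+L),\qquad d_j:=r_{j+1}-r_j\to\infty\quad(1\le j<m).
$$
Let $z_j$ be the midpoint and $\sigma_j$ the phase of $[r_j+L,r_{j+1}-L]$. We may assume that $\sigma_j$ is constant along the sequence. We put $\sigma_0=1$, $\sigma_m=0$ and $e_j:=\sigma_j-\sigma_{j-1}$.

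By Lemma~\ref{reg}, $u(r_j\ev+x)\to w_j(x_1)$ in $C^2_{loc}(\R^N)$, where $w_j$ solves \eqref{1d} and $|w_j|\le M_*$. By Lemma~\ref{phase}, $w_j(-\infty)=\sigma_{j-1}M_*$ and $w_j(\infty)=\sigma_jM_*$. Since $r_j\in\Gamma$, the function $w_j$ is not constant. So Lemma~\ref{profiles} shows that $w_j(x)=\pm\phi(\pm x+\mathrm{const})$. Consequently,
\begin{equation}\label{signs}
m\text{ is odd},\qquad\sigma_j=0\ \text{ for odd }j,\qquad\sigma_j=\pm1\ \text{ for even }j .
\end{equation}

\begin{proposition}\label{layers}
We have $s[u]^2/A_1\to m^N$, and therefore $m\in\{1,3,5\}$. Moreover, $H(z_j)/\eps\to(m-j)/m$ for $1\le j<m$.
\end{proposition}

\begin{proof}
Put $z_0=R/2$ and $z_m=\infty$. By Lemma~\ref{phase}, $D(r)\le C(1+|r-r_j|)^{-2s}$ on $(z_{j-1},z_j)$. So \eqref{ext} and dominated convergence give
$$
\int_{z_{j-1}}^{z_j}D(r)\frac Rr\,dr\to\tau\qquad\text{for }1\le j\le m .
$$
Lemma~\ref{phase} also gives $H(z_0)=\eps+O(R^{-2s})=(1+o(1))\eps$. By \eqref{H} we obtain $R/\varrho_m\to1$, as well as the limits of $H(z_j)/\eps$.

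By \eqref{split} and Fatou's lemma, $s[u]^2=|S^{N-1}|\int Dr^{N-1}dr\ge(1-o(1))A_m$. For the reverse inequality, note that $\eps1_{B_{R_+}}-F(u)$ is nonnegative and converges to $W(w_j)$ around $r_j$. Fatou's lemma, \eqref{tau} and \eqref{balance} yield
$$
\int F(u)\,dx\le\eps|B_{R_+}|-(1-o(1))\Bigl(1-\frac1{2s}\Bigr)A_m=(1+o(1))\frac{A_m}{2^*s}.
$$
By \eqref{poh}, this means $s[u]^2\le(1+o(1))A_m$.
\end{proof}

\begin{proposition}\label{system}
Let $m\ge3$. There is a constant $\kappa>0$ such that, with $\ell:=(\kappa m/\eps)^{1/(2s)}$, the numbers $(r_i-r_m)/\ell$ converge to real numbers $y_1<\dots<y_m$ which satisfy, for $1\le j<m$,
\begin{equation}\label{equil}
\sum_{i\le j<l}\frac{e_ie_l}{(y_l-y_i)^{2s}}=b_j:=\begin{cases}m-j&\text{if $j$ is odd},\\-j&\text{if $j$ is even}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$ and let $\xi_i:=\lim(r_i-z_j)/d_j\in[-\infty,\infty]$. Then $\xi_i\le-\frac12$ for $i\le j$ and $\xi_i\ge\frac12$ for $i>j$. We have $d_j/R\to0$ by Proposition~\ref{wall}. So, by Lemma~\ref{phase}, $u(z_j\ev+d_jx)$ converges a.e.\ to a step function $v(x_1)$ with jumps $e_iM_*$ at the finite points $\xi_i$, and its gradient stays bounded in $B_{1/8}$. Also $F(u(z_j))-F(\sigma_jM)=O(d_j^{-4s})$. By \eqref{ext} and dominated convergence,
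$$
d_j^{2s}\bigl(H(z_j)-F(\sigma_jM)\bigr)\to\frac12\int\bigl(V_x^2-V_t^2\bigr)(0,t)\,d\mu .
$$
Here, with sums over the finite $\xi_i$,
$$
V_x(0,t)=\sum_i\frac{p_{1,s}M_*\,e_i\,t^{2s}}{(\xi_i^2+t^2)^{s+\frac12}},\qquad V_t(0,t)=\sum_i\frac{p_{1,s}M_*\,e_i\,\xi_i\,t^{2s-1}}{(\xi_i^2+t^2)^{s+\frac12}} .
$$
The substitution $\zeta=t+\xi_i\xi_l/t$ gives
$$
\int_0^\infty\frac{t^{2s-1}(t^2-\xi_i\xi_l)\,dt}{\bigl((\xi_i^2+t^2)(\xi_l^2+t^2)\bigr)^{s+\frac12}}=\int_{\zeta(0+)}^{\infty}\frac{d\zeta}{\bigl(\zeta^2+(\xi_i-\xi_l)^2\bigr)^{s+\frac12}} .
$$
This vanishes if $\xi_i\xi_l>0$, and it is a positive multiple of $|\xi_i-\xi_l|^{-2s}$ if $\xi_i\xi_l<0$. By Proposition~\ref{layers} and \eqref{signs}, we conclude that, with a constant $\kappa>0$,
\begin{equation}\label{approx}
\sum_{i\le j<l}\frac{e_ie_l}{(r_l-r_i)^{2s}}+o(d_j^{-2s})=\frac{H(z_j)-F(\sigma_jM)}\kappa=\frac{b_j+o(1)}{\ell^{2s}} .
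\end{equation}
Since $b_j\ne0$, this implies $d_j\le C\ell$. It remains to show that $d:=\min_jd_j\ge c\ell$, for then \eqref{equil} follows by passing to the limit.

Suppose that $d/\ell\to0$. We may assume that each $d_j/d$ converges in $[1,\infty]$. Choose a maximal block of consecutive indices $\alpha\le j<\beta$ for which the limit is finite, and let $x_i:=\lim(r_i-r_\alpha)/d$ for $\alpha\le i\le\beta$. By \eqref{approx},
$$
\sum_{\alpha\le i\le j<l\le\beta}\frac{e_ie_l}{(x_l-x_i)^{2s}}=0\qquad\text{for }\alpha\le j<\beta .
$$
This is impossible if $\beta=\alpha+1$. Otherwise we can take $j$ even. The sum is then a positive multiple of
$$
\int_0^\infty\Bigl(\sum_{i=\alpha}^j\sigma_je_i\exp(\lambda x_i)\Bigr)\Bigl(\sum_{l=j+1}^\beta\sigma_je_l\exp(-\lambda x_l)\Bigr)\lambda^{2s-1}d\lambda .
$$
We have $\sigma_j(e_i+\dots+e_j)=1-\sigma_j\sigma_{i-1}\ge0$ and $\sigma_j(e_{j+1}+\dots+e_l)=\sigma_j\sigma_l-1\le0$, with strict inequalities for $i=j$ and $l=j+1$. By Abel summation, the first factor is positive and the second is negative. This is a contradiction.
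\end{proof}

\begin{proposition}\label{two}
Far enough along the subsequence, $u\ge0$ if $m=1$, and $u$ has exactly two nodes if $m\in\{3,5\}$.
\end{proposition}

\begin{proof}
The profiles $w_j$ have no zeros, so eventually $u$ has the sign of $w_j$ on $[r_j-L,r_j+L]$. If $m=1$, it follows that $u>-\delta$, and Lemma~\ref{nodal}(i) gives $u\ge0$.

Let $m\in\{3,5\}$. By Lemma~\ref{algebra} we have $\sigma_2=-1$, and $\sigma_4=1$ if $m=5$. We claim that
\begin{equation}\label{outer}
u>0\ \text{ on }[r_5,\infty)\qquad\text{if }m=5 .
\end{equation}
Otherwise $u$ attains a nonpositive minimum over $[r_5,\infty)$ at some $r$, and $d:=r-r_5\to\infty$ because $w_5>0$. Then $\Ds u(r\ev)=f(u(r))\ge0$, which forces
$$
I:=\int_{B_{r_5}}\frac{u(y)}{|r\ev-y|^{N+2s}}\,dy\le0 .
$$
If $d\ge cR$, all values of the kernel on $B_{r_5}$ are comparable. Since $u\ge M/2$ on $B_R$ and $|B_{r_5}\setminus B_R|=o(R^N)$, we then have $I>0$. So we may assume $d/R\to0$. Substituting $y=r\ev+d\,x$ and using Lemma~\ref{phase} and dominated convergence, we get
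$$
d^{2s}I\to-c\sum_{i=1}^5e_i\,\xi_i^{-2s},\qquad\text{where}\quad\xi_i:=\lim\frac{r-r_i}d\in[1,\infty].
$$
If $d/\ell\to0$, the limit is $-ce_5=c$. If $d/\ell\to\infty$, it is $-c\sum e_i=c$. If $d/\ell$ has a finite positive limit, it is positive by Lemma~\ref{algebra}(ii). This contradiction proves \eqref{outer}.

The set $\{u<-\delta\}$ lies in $[r_2-L,r_3+L]$, and $u<0$ on this interval. By Lemma~\ref{nodal}(i), there is exactly one negative nodal domain. The set $\{u>\delta\}$ lies in
$$
S:=[0,r_1+L]\quad\text{if }m=3,\qquad S:=[0,r_1+L]\cup[r_4-L,\infty)\quad\text{if }m=5,
$$
and $u>0$ on $S$, by \eqref{outer} in the second case. Suppose that $a<b<a'$ with $u(a)<0$, $u(b)>0$ and $u(a')<0$. Then $[a,a']$ does not meet $S$. By Lemma~\ref{nodal}(i), the nodal domain of $b$ contains a radius outside $[a,a']$, while $a$ and $a'$ lie in the same nodal domain. This contradicts Lemma~\ref{nodal}(ii). So $u$ has at most two nodes. It changes sign, and so it has exactly two by Theorem~\ref{thm1}.
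\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $u_1,u_2,u_3$ be given by Lemma~\ref{minimax}, with signs chosen so that $u_j(0)>0$. They are pairwise different and satisfy \eqref{seq} along any sequence $\omega\nearrow\omega_*$. By Proposition~\ref{layers}, $s[u_j]^2/A_1\to m_j^N$ along a subsequence, with $m_j\in\{1,3,5\}$. Since $[u_3]^2\ge[u_2]^2\ge2[u_1]^2$, we have $m_2,m_3\in\{3,5\}$. By Proposition~\ref{two}, $u_2$ and $u_3$ have exactly two nodes along a further subsequence. As the sequence was arbitrary, this holds for all $\omega$ close to $\omega_*$.

A sign changing radial bound state $u$ of least energy satisfies $[u]\le[u_3]$, so $u$ or $-u$ satisfies \eqref{seq}. By the same argument with Proposition~\ref{two}, it has exactly two nodes for $\omega$ close to $\omega_*$.
\end{proof}

\section{Appendix I: Classification of one-dimensional profiles}\label{app1}

The following lemma is proved by the standard sliding method.

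\begin{lemma}\label{profiles}
Let $w\in C^2(\R)$ be a nonconstant solution of \eqref{1d} with $|w|\le M_*$ which has limits in $\{0,\pm M_*\}$ at $\pm\infty$. Then $w(x)=\pm\phi(\pm x+a)$ for some $a\in\R$ and some choice of the two signs.
\end{lemma}

\begin{proof}
Let $\chi$ be one of the increasing solutions $\phi(x)$ and $-\phi(-x)$, and let $\chi_\pm:=\chi(\pm\infty)$. We claim that if $w\le\chi_+$ and $w(-\infty)\le\chi_-$, then either $w\le\chi_-$ or $w$ is a translate of $\chi$.

Put $v_a:=w-\chi(\cdot+a)$. Its limits at $\pm\infty$ are nonpositive. If $\sup v_a>0$, the supremum is attained at a point $x$ with $\Ds v_a(x)>0$. At this point
$$
\chi_-<\chi(x+a)<w(x)\le\chi_+\qquad\text{and}\qquad W'(w(x))<W'(\chi(x+a)).
$$
By \eqref{delta}, $W'$ is increasing on $[\chi_-,\chi_-+\delta]$ and on $[\chi_+-\delta,\chi_+]$. Hence $w(x)>\chi_-+\delta$ and $\chi(x+a)<\chi_+-\delta$. So $-K\le x\le K-a$, with $K$ independent of $a$. In particular $v_a\le0$ for $a>2K$.

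If $w>\chi_-$ somewhere, then $a_*:=\inf\{a:v_a\le0\}$ is finite. As $a\nearrow a_*$ the maximum points of $v_a$ stay bounded, so $v_{a_*}\le0$ has a zero. There $\Ds v_{a_*}=0$ by \eqref{1d}, and thus $v_{a_*}\equiv0$. This proves the claim.

Replacing $w$ by $-w$ if necessary, we may assume $w(-\infty)\le0$. By the claim with $\chi=\phi$, either $w$ is a translate of $\phi$ or $w\le0$. In the latter case, if $w(-\infty)=0$, we apply the claim to $-w$ and $\chi=\phi$. If $w(-\infty)=-M_*$, we apply it to $w$ and $\chi(x)=-\phi(-x)$. Since $w$ is not constant, the lemma follows.
\end{proof}

\section{Appendix II: Equilibria of three and five layers}\label{app2}

Here we prove the properties of the system \eqref{equil} used in Proposition~\ref{two}. We write $\gamma=2s\in(1,2)$.

\begin{lemma}\label{algebra}
Let $m\in\{3,5\}$, let $\sigma_0=1,\sigma_1,\dots,\sigma_m$ satisfy \eqref{signs}, and let $y_1<\dots<y_m$ solve \eqref{equil} with $e_j=\sigma_j-\sigma_{j-1}$.
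\begin{enumerate}
\item[(i)] We have $\sigma_2=-1$, and $\sigma_4=1$ if $m=5$.
\item[(ii)] If $m=5$, then $T(x):=-\sum_{i=1}^5e_i(x-y_i)^{-\gamma}>0$ for all $x>y_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_{il}:=(y_l-y_i)^{-\gamma}$ and $g_i:=y_{i+1}-y_i$.

(i) If $m=3$, the first equation reads $-\sigma_2(a_{12}-a_{13})=2$, so $\sigma_2=-1$. Let $m=5$ and $h_i:=a_{i4}-a_{i5}$ for $i\le3$. By convexity, $0<h_1<h_2<h_3$. The system reads
\begin{align}
-\sigma_2(a_{12}-a_{13})-\sigma_4h_1&=4,\label{e1}\\
\sigma_2a_{13}-a_{23}-\sigma_4h_1+\sigma_2\sigma_4h_2&=-2,\label{e2}\\
-\sigma_4h_1+\sigma_2\sigma_4(h_2-h_3)&=2,\label{e3}\\
\sigma_4a_{15}+\sigma_2\sigma_4(a_{35}-a_{25})-a_{45}&=-4.\label{e4}
\end{align}
If $\sigma_2=1$, then \eqref{e1} gives $\sigma_4=-1$ and $h_1>4$, which contradicts \eqref{e3}.

If $\sigma_2=\sigma_4=-1$, then \eqref{e3} gives $2<h_1<h_2$ and $h_3<2h_2$. Since $a_{13}>h_1$, \eqref{e2} gives $a_{23}<h_2+2<2h_2<2a_{24}$. Hence $g_3<g_2$, that is, $y_4-y_2>2(y_4-y_3)$. The function $x\mapsto x^\gamma\bigl(x^{-\gamma}-(x+g_4)^{-\gamma}\bigr)$ is decreasing, so $h_3>2^\gamma h_2$. This is again a contradiction.

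(ii) With $k_i(x):=(x-y_i)^{-\gamma}$, part (i) gives $T=k_5-k_4-k_3+k_2+k_1$. Here $k_5>k_4$, and $(k_1+k_2)/k_3$ is increasing. So there is nothing to prove if $a_{15}+a_{25}\ge a_{35}$, and we assume the opposite.

We rescale the points so that $g_4=1$. Then, for some $\lambda>0$, equations \eqref{e1}--\eqref{e4} become
\begin{gather*}
a_{12}=4\lambda+a_{13}+h_1,\qquad a_{13}+a_{23}+h_1+h_2=2\lambda,\\
h_3=2\lambda+h_1+h_2,\qquad1+a_{35}-a_{25}-a_{15}=4\lambda .
\end{gather*}
The last equation gives $1<4\lambda<1+a_{35}$. We claim that
\begin{equation}\label{gaps}
g_1<1,\qquad g_2<\frac6\gamma,\qquad g_3>\frac12 .
\end{equation}
The first bound follows from $a_{12}>4\lambda>1$.

Since $h_1,h_2<\gamma g_2^{-\gamma-1}$, the second equation gives $g_2^{-\gamma}(1+\gamma/g_2)>\lambda>\frac14$. The left hand side is decreasing in $g_2$, and at $g_2=6/\gamma$ it equals $(\gamma/6)^\gamma(1+\gamma^2/6)$. This is a log-convex function of $\gamma\in[1,2]$ with endpoint values $\frac7{36}$ and $\frac5{27}$, both less than $\frac14$. The second bound follows.

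Since $h_i<a_{i3}$ for $i=1,2$, we have $h_1+h_2<\lambda$. Thus $a_{34}-a_{35}=h_3<3\lambda<\frac34(1+a_{35})$, that is, $a_{34}-\frac74a_{35}<\frac34$. If $g_3\le\frac12$, then $a_{34}\ge2$ and $a_{35}\le\frac13a_{34}$, so the left hand side would be at least $\frac56$. This proves \eqref{gaps}.

Now let $x>y_5$, $X:=x-y_3>\frac32$ and $z:=\gamma/X$. The midpoint of $[y_4,y_5]$ has distance less than $X-1$ from $x$. By convexity,
$$
\frac{k_5-k_4}{k_3}=\gamma X^\gamma\int_{y_4}^{y_5}\frac{dy}{(x-y)^{\gamma+1}}\ge z\Bigl(1-\frac1X\Bigr)^{-\gamma-1}\ge z\exp\Bigl(\frac{3z}2\Bigr).
$$
If $z\ge\frac12$, this exceeds $1$, and so $T(x)>0$.

Let $z<\frac12$. The midpoint of $[y_1,y_2]$ has distance less than $7/\gamma$ from $y_3$. By convexity again,
$$
\frac{k_1+k_2}{k_3}\ge2\Bigl(1+\frac{7z}{\gamma^2}\Bigr)^{-\gamma}\ge\frac2{1+7z}.
$$
For the last step, note that the derivative of $\gamma\log(1+7z/\gamma^2)$ with respect to $\gamma\ge1$ is $\log(1+\xi)-\frac{2\xi}{1+\xi}$ with $\xi=7z/\gamma^2\in(0,\frac72)$, and that this is negative. Altogether,
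$$
\frac{T}{k_3}\ge z+\frac32z^2+\frac2{1+7z}-1=\frac{1-6z+\frac{17}2z^2+\frac{21}2z^3}{1+7z}.
$$
The numerator is clearly positive for $z\le\frac16$. It equals $(1-3z)^2+\frac12z^2(21z-1)$, so it is positive for $z>\frac16$ as well.
\end{proof}

\end{document}
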